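# A short proof that eleven families of Fano threefolds have alpha invariant one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Okada and Won proved that the general members of eleven families of codimension two Fano threefolds have alpha invariant 1. We give a short proof based on Bézout's inequality on the affine cone. It also shows that, for every quasi-smooth member of these families, the alpha invariant is computed by a single pencil.

## 1. Introduction

We work over $\mathbb C$. The alpha invariant, or global log canonical threshold, of a Fano variety $X$ is
$$\alpha(X)=\inf\{\operatorname{lct}(X,D): D\ge 0,\ D\sim_{\mathbb Q}-K_X\}.$$
Throughout,
$$X=\{F_1=F_2=0\}\subset\mathbb P(1,a_1,\dots,a_5)$$
is a quasi-smooth, well formed complete intersection of degrees $d_1,d_2$ in one of the families of Table 1. These belong to Iano-Fletcher's list [IF] and are numbered as in [KOW21]. We have $\mathcal O_X(-K_X)=\mathcal O_X(1)$, and we put $V=(-K_X)^3=d_1d_2/(a_1\cdots a_5)$.

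**Table 1.**

| No. | $d_1,d_2$ | $a_1,\dots,a_5$ | $V$ | $a_1a_4V$ | $a_1a_5V$ |
|---|---|---|---|---|---|
| 42 | 10, 12 | 1, 4, 5, 6, 6 | 1/6 | 1 | 1 |
| 55 | 12, 14 | 1, 4, 6, 7, 8 | 1/8 | 7/8 | 1 |
| 66 | 14, 15 | 2, 5, 6, 7, 9 | 1/18 | 7/9 | 1 |
| 68 | 14, 15 | 3, 5, 6, 7, 8 | 1/24 | 7/8 | 1 |
| 69 | 14, 16 | 1, 5, 7, 8, 9 | 4/45 | 32/45 | 4/5 |
| 77 | 16, 18 | 1, 6, 8, 9, 10 | 1/15 | 3/5 | 2/3 |
| 79 | 18, 20 | 4, 5, 6, 9, 14 | 1/42 | 6/7 | 4/3 |
| 80 | 18, 20 | 4, 5, 7, 9, 13 | 2/91 | 72/91 | 8/7 |
| 81 | 18, 20 | 5, 6, 7, 9, 11 | 4/231 | 60/77 | 20/21 |
| 82 | 18, 22 | 2, 5, 9, 11, 13 | 2/65 | 44/65 | 4/5 |
| 83 | 20, 21 | 3, 4, 7, 10, 17 | 1/34 | 15/17 | 3/2 |

We reprove the main theorem of Kim, Okada and Won [KOW21, Theorem 1.3].

**Theorem 1.** *If $X$ is general in its family, then $\alpha(X)=1$. In particular, $X$ is K-stable and admits an orbifold Kähler–Einstein metric.*

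**Previous work.** The only earlier proof I know is that of [KOW21].

- At smooth points it computes isolating classes in the sense of [CPR], and a generalization of them, case by case.
- In Nos. 79, 80 and 83 it also computes the intersection matrix of the flopping curves of a Sarkisov link.
- At singular points it uses three different arguments. One relies on Kawamata blow-ups and on results about their cones of curves from [O14].

It also imports criteria from [KOW18] and generality conditions from [O14]. The recent K-stability theorem of [O26] concerns the birationally rigid families, which do not include those of Table 1.

**What is new.** We deduce Theorem 1 from the following statement, which has no generality hypothesis.

**Theorem 2.** *For every quasi-smooth $X$ in Table 1,*
$$\alpha(X)=\inf\{\operatorname{lct}(X,\tfrac1{a_1}T): T\in|-a_1K_X|\}.$$

The system $|-a_1K_X|$ is a pencil. The proof consists of one estimate on its base locus and one away from it. Both take place on the punctured affine cone, which is smooth, so the singular points of $X$ need not be classified. No Kawamata blow-ups, cones of curves, Sarkisov links or lists of isolating classes are needed, and no result of [KOW18], [KOW21] or [O14] is used. The family-by-family work is Table 2 and a short check at one point in three families.

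Several ideas come from [KOW21]: using the base curve and the member of the pencil through a given point, using the tangent coordinates at the point of highest index, and counting parameters for singular members of the pencil. Bounding orbifold multiplicities by degrees goes back at least to Johnson and Kollár [JK].

## 2. Tools

Let $x,y,z,s,t,u$ be the coordinates, of weights $1,a_1,\dots,a_5$. Put
$$R=\mathbb C[x,y,z,s,t,u]/(F_1,F_2),\qquad C=\operatorname{Spec}R\subset\mathbb A^6 .$$
Then $C\setminus0$ is a smooth fourfold with a weighted $\mathbb C^*$-action. Orders of vanishing and thresholds of functions are taken on $C$ unless stated otherwise. For a coordinate $v$, let $p_v\in\mathbb A^6$ be the point where $v=1$ and the other coordinates vanish. We abbreviate "log canonical" to lc.

A *slice* is a subscheme $M=C\cap\{v=b\}$, where $v$ is a coordinate and $b\neq0$. The action map $\mathbb C^*\times M\to C$ is étale. Hence $M$ is a smooth threefold, and a homogeneous function has the same orders and thresholds on $M$ as on $C$.

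Every effective $D\sim_{\mathbb Q}-K_X$ has the form $\frac1m\operatorname{div}g$, with $g\in R$ homogeneous of degree $m>0$. The slices are finite covers of the standard charts of $X$, étale in codimension one. Such covers preserve log canonicity in both directions [KM, Proposition 5.20]. So
$$\operatorname{lct}(X,D)=c(g):=m\cdot\min_{p\in C\setminus0}\operatorname{lct}_p(g).\tag{1}$$

We use three standard facts about nonzero functions on a smooth variety $Y$; see [M, §1] and [KM, Theorem 5.50].

- **(A)** $\operatorname{lct}_p(f)\ge1/\operatorname{ord}_pf$, and $\operatorname{lct}_p(fg)^{-1}\le\operatorname{lct}_p(f)^{-1}+\operatorname{lct}_p(g)^{-1}$.
- **(B)** (Adjunction and its inversion.) Let $H\ni p$ be a smooth hypersurface with $f|_H\ne0$, and let $b>0$ be rational. Then $(Y,H+b\operatorname{div}f)$ is lc at $p$ if and only if $(H,b\operatorname{div}f|_H)$ is. In particular, $\operatorname{lct}_p(f)\ge\operatorname{lct}_p(f|_H)$.
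- **(C)** (Semicontinuity.) In an algebraic family of polynomials vanishing at $0$, the condition $\operatorname{lct}_0(f)\ge1$ is Zariski open.

For $p\in C\setminus0$, write $I_p(f_1,\dots,f_4)=\dim_{\mathbb C}\mathcal O_{C,p}/(f_1,\dots,f_4)$. When finite, this number is additive under products in each argument, and it is at least $\prod\operatorname{ord}_pf_i$. If $\{f_1=f_2=0\}$ is a surface, its multiplicity at $p$ is the minimum of $I_p(f_1,f_2,h_1,h_2)$ over all $h_1,h_2$ vanishing at $p$. General affine-linear functions vanishing at $p$ attain this minimum.

**Lemma 3 (Bézout).** *Let $f_1,\dots,f_4$ be polynomials, not necessarily homogeneous, of weighted degrees at most $e_1,\dots,e_4$. Summing over their isolated common zeros in $C\setminus0$, we have*
$$\sum_p I_p(f_1,\dots,f_4)\le e_1e_2e_3e_4V.$$

*Proof.* Pull back $F_1,F_2,f_1,\dots,f_4$ by the map $\mathbb A^6\to\mathbb A^6$ that raises each coordinate to the power of its weight. This map is finite and flat of degree $a_1\cdots a_5$, so it multiplies lengths by that number. The pulled back equations have ordinary degrees at most $d_1,d_2,e_1,\dots,e_4$. By Bézout's inequality [F, §12.3], they have at most $d_1d_2e_1\cdots e_4$ isolated solutions, counted with multiplicity. ∎

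## 3. The base locus

Since $a_1<a_2$, the system $|-a_1K_X|$ is spanned by $x^{a_1}$ and $y$. Let $L=\operatorname{Spec}R/(x,y)$ be the cone over its base locus.

In No. 69, both $x$ and $y$ have weight 1. After a linear change of $x,y$, we may and do assume:

$$\text{in No. 69, the monomial } z^3y \text{ does not occur in } F_2.\tag{2}$$

**Lemma 4.** *The scheme $L$ is an integral surface, and $\operatorname{mult}_pL\le a_1\operatorname{ord}_px$ for all $p\in L\setminus0$.*

*Proof.* Put $G_i=F_i(0,0,z,s,t,u)$. We first bring $G_1,G_2$ to the form in Table 2.

**Table 2.**

| No. | $G_1$ | $G_2$ | relation left after inverting $u$ | singular orbit of $L\setminus0$ |
|---|---|---|---|---|
| 42 | $zu+zt+s^2$ | $tu+z^3$ | $us^2+z(u^2-z^3)$ | none |
| 55 | $zu+s^2$ | $su+t^2+z^2s$ | $u^2t^2+s(u^3+s^4)$ | none |
| 77 | $zu+s^2$ | $su+t^2+z^3$ | $u^3t^2+s(u^4-s^5)$ | none |
| 81 | $su+t^2+z^3$ | $tu+zs^2$ | $u^2z^3+s^4z^2+u^3s$ | none |
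| 66 | $zu+t^2$ | $su+z^3$ | none | $p_s$: $t^2=z^4$ |
| 68 | $su+t^2$ | $tu+z^3$ | none | $p_s$: $t^3=z^3$ |
| 69, 82 | $zu+s^2$ | $su+t^2$ | none | $p_z$: $t^2=s^3$ |
| 80 | $zu+t^2$ | $su+z^4$ | none | $p_s$: $t^2=z^5$ |
| 79 | $t^2+s^3$ | $su+z^4$ | $u^3t^2-z^{12}$ | $p_u$: $t^2=z^{12}$ |
| 83 | $t^2+z^5$ | $zu+s^3$ | $u^5t^2-s^{15}$ | $p_u$: $t^2=s^{15}$ |

The only monomials of degree $d_1$ or $d_2$ in $z,s,t,u$ not listed are $t^2,u^2$ in No. 42, $z^3$ in No. 55, and $zst$ in Nos. 79 and 83. In No. 42, quasi-smoothness forces the quadratic form $G_2(0,0,t,u)$ to be nondegenerate, and we make it $tu$.

Quasi-smoothness also gives the following rule:

$(*)$ If one of $F_1,F_2$ vanishes at $p_v$, then the other contains a monomial $v^k$ or $v^kw$, where $w$ is a coordinate.

At $p_u$, this shows that the listed monomials involving $u$ occur. A change of $u$ then removes $z^3$ in No. 55 and $zst$ in Nos. 79 and 83. Each remaining listed monomial is the only one allowed by $(*)$ at one of $p_z,p_s,p_t$, so it occurs too. Rescaling the variables and equations makes all coefficients 1.

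In every row, $L\cap\{u=0\}$ has dimension one. After inverting $u$, we can eliminate one variable, leaving the relation shown, or two variables, leaving no relation. The first four relations are irreducible by Eisenstein's criterion, at the prime $z$ in No. 42 and at $s$ in the others. The last two are irreducible because $z^{12}/u^3$ and $s^{15}/u^5$ are not squares. Thus $L$ is a complete intersection surface with a dense integral open subset, and so it is integral.

The Jacobian criterion gives the last column, which shows a point $p_v$ of the singular orbit and the equation of the plane curve $L\cap\{v=1\}$ there. Hence $\operatorname{mult}_pL\le a_1$, except on the orbit of $p_z$ in No. 69, where the multiplicity is 2. At that point, (2) shows that $dF_2$ is a multiple of $dx$, and it is nonzero by quasi-smoothness. So $\operatorname{ord}_{p_z}x\ge2$. ∎

A nonnegatively graded ring is a domain if its quotient by a homogeneous nonzerodivisor of positive degree is a domain. Since $R$ is Cohen–Macaulay and $R/(x,y)$ is a two-dimensional domain, it follows that
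$$x\quad\text{and}\quad y-\lambda x^{a_1}\ \ (\lambda\in\mathbb C)\tag{3}$$
are prime elements of $R$.

**Proposition 5.** *Let $g\in R$ be homogeneous of degree $m$ and not divisible by $x$. Then $\operatorname{ord}_pg\le m$ for every $p\in L\setminus0$.*

*Proof.* Suppose first that some coordinate $v$ satisfies $v(p)\ne0$ and $a_1(\deg v)V\le1$. Write $g\equiv y^kg'\pmod x$, where $g'\notin(x,y)$ is homogeneous of degree $m-ka_1$.

Since $L$ is integral, $L\cap\{g'=0\}$ is a finite union of orbits. It therefore meets $\{v=v(p)\}$ in a finite set. For general affine-linear $h_1,h_2$ vanishing at $p$, Lemmas 3 and 4 give
$$
\begin{aligned}
\operatorname{ord}_px\cdot\operatorname{ord}_pg
&\le I_p(x,g,h_1,h_2)=k\operatorname{mult}_pL+I_p(x,g',h_1,h_2)\\
&\le k\operatorname{mult}_pL+I_p(x,g',y,v-v(p))\\
&\le ka_1\operatorname{ord}_px+(m-ka_1)\ \le\ m\operatorname{ord}_px .
\end{aligned}
$$

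By Table 1, it remains to treat $p=p_u$ in Nos. 79, 80 and 83. Let $(v,w)$ be $(y,s)$, $(z,s)$ and $(y,z)$ respectively. For degree reasons, $dF_1$ and $dF_2$ at $p_u$ are multiples of $dv$ and $dw$. They are nonzero, so $v$ and $w$ have order at least 2 at $p_u$.

On $\{x=v=w=0\}$, the pair $(F_1,F_2)$ restricts, up to nonzero constants, to $(t^2,z^4)$, $(t^2,y^5)$ and $(t^2,s^3)$ respectively. Here $y^5$ occurs by $(*)$. So $v$ and $w$ have no common zero other than $p_u$ on $C\cap\{x=g=u-1=0\}$, a set of dimension at most one. For a general linear combination $h$ of $v$ and $w$, Lemma 3 gives
$$2\operatorname{ord}_{p_u}g\le I_{p_u}(x,g,u-1,h)\le m\,a_5(\deg w)V=2m.\qquad∎$$

## 4. Away from the base locus

**Proposition 6.** *Let $g\in R$ be homogeneous of degree $m>0$ and divisible by none of the primes (3). Then $\operatorname{lct}_p(g)\ge1/m$ for every $p\in C\setminus L$.*

*Proof.* We may assume $g(p)=0$. For each coordinate $v$, put $\bar v=v-v(p)$. Write $\{x,y\}=\{\xi,\eta\}$ with $\xi(p)\ne0$, and let $M$ be the slice $C\cap\{\bar\xi=0\}$.

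The set $\Gamma=M\cap\{\bar\eta=g=0\}$ has dimension at most one. Indeed, $x$ and $y$ are constant on $\Gamma$, so one of the primes (3) vanishes on $\mathbb C^*\cdot\Gamma$. So does $g$, and hence $\dim(\mathbb C^*\cdot\Gamma)\le2$.

Let $\ell\subset\mathbb A^6$ be the line through $p$ parallel to the $u$-axis. Let $h$ be a general linear combination of $\bar\eta,\bar z,\bar s,\bar t$, and put $\Sigma=M\cap\{h=0\}$. These four functions and $\bar u$ generate the maximal ideal of $p$ in the smooth threefold $M$, so $\Sigma$ is a smooth surface near $p$. The common zeros of the four functions on $M$ lie on $\ell$, so
$$(\Gamma\cap\Sigma)\setminus\ell\ \text{ is finite.}\tag{4}$$
By (B), it suffices to prove $\operatorname{lct}_p(g|_\Sigma)\ge1/m$.

*Step 1: remove the line.* If $\ell\not\subset M$, put $g'=g|_\Sigma$.

If $\ell\subset M$, let $k$ be the order of $g|_M$ along $\ell$. Then $g$ has order at least $k$ on $\mathbb C^*\cdot\ell$. The closure of this set contains $p_u\in L$: act by $\tau$ on the point of $\ell$ with $u=\tau^{-a_5}$, and let $\tau\to0$. By Proposition 5,
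$$k\le\operatorname{ord}_{p_u}g\le m.$$
At a fixed general point of $\ell$, the leading term of $g|_M$ is a nonzero form of degree $k$ on the normal plane to $\ell$ in $M$. Our four functions generate the ideal of $\ell$, so $dh$ is a general linear form on that plane and does not divide the leading term. Thus $g|_\Sigma$ has order exactly $k$ along $\ell$. Near $p$, write
$$g|_\Sigma=\varphi^kg',$$
where $\varphi$ is a local equation of $\ell$ in $\Sigma$ and $g'|_\ell\neq0$.

*Step 2: bound what is left.* In both cases, (4) shows that
$$N=\dim_{\mathbb C}\mathcal O_{\Sigma,p}/(g',\bar\eta)$$
is finite. For small $\varepsilon\ne0$, the equations $g'=0$, $\bar\eta=\varepsilon$ have $N$ solutions on $\Sigma$ near $p$, counted with multiplicity. These solutions lie off $\ell$. They are therefore isolated zeros on $C$ of $(g,\bar\xi,\bar\eta-\varepsilon,h)$, with the same multiplicities. By Lemma 3 and Table 1,
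$$N\le m\,a_1a_4V\le m.$$

*Step 3: conclude.* If $\ell\not\subset M$, then $\operatorname{ord}_p(g|_\Sigma)\le N\le m$, and (A) applies.

If $\ell\subset M$, then $\varphi$ divides $\bar\eta$, so $\operatorname{ord}_p(g'|_\ell)\le N\le m$. By (B), the pair $(\Sigma,\ell+\frac1m\operatorname{div}g')$ is lc at $p$. Since $k\le m$, so is $(\Sigma,\frac km\ell+\frac1m\operatorname{div}g')$, as required. ∎

**Proof of Theorem 2.** By (1), $\alpha(X)$ is the infimum of $c(g)$ over nonzero homogeneous $g$ of positive degree. By (A), $c(g_1g_2)\ge\min\{c(g_1),c(g_2)\}$. If $g$ is divisible by none of the primes (3), then Propositions 5 and 6, with (A), give $c(g)\ge1$. On the other hand, $c(x)\le1$.

Factoring the primes (3) out of an arbitrary $g$, we see that $\alpha(X)$ is the infimum of $c$ on these primes. As $c(x)=c(x^{a_1})$, this is the asserted formula. ∎

## 5. Proof of Theorem 1

Let $W$ be the vector space of pairs $(F_1,F_2)$ of degrees $d_1,d_2$, subject to (2) in No. 69. Every pair can be moved into $W$ by a linear change of $x,y$, so it suffices to treat a general element of $W$. By Theorem 2, we must show that $c(x)=1$ and that $c(y-\lambda x^{a_1})\ge1$ for all $\lambda$.

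**The function $x$.** By Table 1, some $v\in\{y,z,s\}$ has weight $d_1-a_5$, and $d_1+d_2=a_1+\dots+a_5$. So $W$ contains the pair of monomials
$$(F_1,F_2)=(uv,\ yzst/v).$$
For this pair, $xF_1F_2=xyzstu$ defines a normal crossing divisor. By (C), for a general element of $W$ the pair $(\mathbb A^6,\operatorname{div}(xF_1F_2))$ is lc at $0$. By homogeneity it is lc everywhere.

At each point of $C\setminus0$, the functions $F_1,F_2$ are part of a local coordinate system on $\mathbb A^6$. Applying (B) twice shows that $(C\setminus0,\operatorname{div}x)$ is lc. Hence $c(x)=1$.

**The functions $y-\lambda x^{a_1}$.** Their zeros with $x=0$ lie on $L$, where Proposition 5 and (A) give a threshold of at least $1/a_1$. For the other zeros, we work on the slice $M=C\cap\{x=1\}\subset\mathbb A^5$. It suffices to show that all the surfaces $M\cap\{y=\lambda\}$ have at worst ordinary double points, since such a surface in a smooth threefold has threshold 1.

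Put $f_i=F_i|_{x=1}$. Translations of $\mathbb A^5$ preserve the parts of $f_1,f_2$ of weighted degrees $d_1,d_2$, so they act on $W$. Let $W_0\subset W$ be the set of pairs for which $\{f_1=f_2=y=0\}$ contains the origin and is not a smooth surface there. It is given by
$$f_1(0)=f_2(0)=0,\qquad \operatorname{rank}\frac{\partial(f_1,f_2)}{\partial(z,s,t,u)}(0)\le1 .$$
Since $a_5<d_1<d_2$, the constant and linear coefficients of $f_1,f_2$ are independent coordinates on $W$. So $W_0$ is irreducible of codimension $2+3=5$.

Consider the open subset of $W_0$ where $\partial f_1/\partial u(0)\neq0$ and the restriction of $f_2$ to $\{f_1=y=0\}$ has nondegenerate Hessian at $0$. There the singularity is an ordinary double point. This subset is nonempty: as $2a_4\le d_2$, it contains $(f_1,f_2)=(u,\ z^2+s^2+t^2)$.

Its complement in $W_0$ thus has codimension at least 6 in $W$. The translates of this complement by $\mathbb A^5$ lie in a proper closed subset of $W$. Outside that subset, every singular point of every surface $M\cap\{y=\lambda\}$ is an ordinary double point.

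This proves $\alpha(X)=1$. Finally, an $n$-dimensional Fano variety with quotient singularities and $\alpha>n/(n+1)$ admits an orbifold Kähler–Einstein metric ([T], [DK], [CS, Appendix]) and is K-stable [OS]. Since $1>3/4$, Theorem 1 follows. ∎
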